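\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\journal{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\def\d{\mathrm{d}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\hP{\hat{\mathbb{P}}}
\def\hE{\hat{\mathbb{E}}}
\def\T{\mathbb{T}}
\def\B{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{Limit Laws for Random Walks in Dirichlet Environment on a Galton-Watson Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the transient random walk in Dirichlet environment on a supercritical Galton-Watson tree, with no moment assumption on the offspring distribution. We show that the time between two regenerations has a tail equivalent to $Ct^{-\kappa}$ for an explicit exponent $\kappa$. The speed is positive if and only if $\kappa>1$, which removes the moment condition from a theorem of Qian and Xiao. We find the limit law of the distance to the root for every $\kappa$, including the critical values $1$ and $2$, and prove that the quenched and annealed limit laws coincide. In particular, the linearly edge reinforced random walk satisfies a central limit theorem on the binary and ternary trees.
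\end{abstract}
\end{frontmatter}

\section{Introduction}
The linearly edge reinforced random walk (ERRW) of Coppersmith and Diaconis \cite{CD} chooses each step with a preference for the edges it has already used. Pemantle \cite{Pem} observed that on a tree it has the law of a random walk in an independent Dirichlet environment (RWDE). We consider the two-parameter version of this model studied by Qian and Xiao \cite{QX}, and we keep their notation.

Let $\T$ be a Galton-Watson tree with root $\rho$ and offspring distribution $(p_n)_{n\ge0}$, of generating function $f$ and mean $m\in(1,\infty]$. Let $\cS$ be the event that $\T$ is infinite and $q:=1-\P(\cS)$. A vertex $x$ has generation $|x|$, parent $x_*$ and children $x1,\dots,x\nu(x)$. The root is given an extra parent $\rho_*$, with $|\rho_*|=-1$. Fix $\alpha_p,\alpha_c>0$. Given $\T$, the vectors
\[
\big(\eta(x,x_*),\eta(x,x1),\dots,\eta(x,x\nu(x))\big),\qquad x\in\T,
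\]
are independent, with Dirichlet distributions of parameters $(\alpha_p,\alpha_c,\dots,\alpha_c)$, and $\eta(\rho_*,\rho)=1$. Under the quenched law ${\rm P}^\eta$, the walk $(X_n)_{n\ge0}$ is the Markov chain with transition probabilities $\eta$ started at $\rho$. The annealed law $\P$ averages over $\eta$ and $\T$. Under $\P$ the walk is an ERRW on oriented edges, with initial weight $\alpha_p$ towards the parent and $\alpha_c$ towards each child.

Write $\tau_x$ for the hitting time of $x$ and $\beta:={\rm P}^\eta(\tau_{\rho_*}=\infty)$ for the conductance of the tree. We say that the walk is transient if $\P(\beta>0)>0$. Let $A$ be the ratio of two independent gamma variables with shapes $\alpha_c$ and $\alpha_p$, which is the law of $\eta(x,x1)/\eta(x,x_*)$. When $m<\infty$, transience is equivalent to $m\inf_{t\in[0,1]}\E[A^t]>1$ by the criterion of Lyons and Pemantle \cite{LP}; see \cite[Section 2.2]{QX}. When $m=\infty$ the walk is always transient, as one sees by keeping only a large fixed number of children of each vertex, which lowers $\beta$. In the transient case, the {\bf speed} $v:=\lim_n|X_n|/n$ is a constant $\P(\cdot|\cS)$-a.s.

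Let $d:=\min\{n\ge1:p_n>0\}$. There are three cases:
\[
\text{(I) } p_0=0,\ p_1>0;\qquad \text{(II) } p_0=p_1=0;\qquad \text{(III) } p_0>0 .
\]
For $-\alpha_c<t<\alpha_p$, set
\[
\Lambda(t):=f'(q)\,\E[A^t]=f'(q)\frac{\Gamma(\alpha_p-t)\Gamma(\alpha_c+t)}{\Gamma(\alpha_p)\Gamma(\alpha_c)} .
\]
In Cases I and III, $\Lambda(0)\in(0,1)$, and $\Lambda$ is strictly convex, tends to infinity at both ends, and is symmetric about $(\alpha_p-\alpha_c)/2$. Hence there is a unique $r\in(0,\alpha_c)$ with $\Lambda(-r)=1$, and
\begin{equation}\label{eq:interval}
\{t:\Lambda(t)<1\}=(-r,\;r+\alpha_p-\alpha_c)\ni0 .
\end{equation}
In Case II we put $r:=d\alpha_c$. We define the positive number
\begin{equation}\label{eq:kappa}
\kappa:=\begin{cases}2r+\alpha_p-\alpha_c&\text{if }p_0=0,\\ r+\alpha_p-\alpha_c&\text{if }p_0>0.\end{cases}
\end{equation}

The main theorem of \cite{QX} states that $v>0$ if and only if $\kappa>1$, provided that $\E[\nu^{d\alpha_c+3+\alpha_p}]<\infty$, where $\nu:=\nu(\rho)$. Our first result is that no moment of $\nu$ is needed, not even the first. With $(y)_k:=\Gamma(y+k)/\Gamma(y)$, let
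\[
\Phi(k):=\frac{(\alpha_c+1)_k}{(\alpha_p)_k},\qquad F(z):=\sum_{k\ge0}\Phi(k)z^k .
\]

\begin{theorem}\label{thm:speed}
Let $m\in(1,\infty]$ and let the walk be transient. Then $v>0$ if and only if $\kappa>1$. In this case, with $\beta'$ an independent copy of $\beta$ and the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:speed}
v=\frac{\E\big[\beta\beta'\,F((1-\beta)(1-\beta'))\big]}{\E\big[(\beta+\beta'-\beta\beta')\,F((1-\beta)(1-\beta'))\big]} .
\end{equation}
\end{theorem}

For $m<\infty$, another expression for $v$ is given in \cite[Theorem 1.3]{QX}.

The sign of $\kappa-1$ does not tell how far the walk goes when $v=0$, or how it fluctuates when $v>0$. On $\mathbb Z$ these questions were answered by Kesten, Kozlov and Spitzer \cite{KKS}. Our main result is the counterpart of their theorem for the present model. Let $\mathscr L_\kappa$, $0<\kappa<2$, be the stable variable such that, for $\lambda>0$, $\log\E[e^{-\lambda\mathscr L_\kappa}]$ equals $-\lambda^\kappa$ if $\kappa<1$, $\lambda\log\lambda$ if $\kappa=1$, and $\lambda^\kappa$ if $\kappa>1$. Let $W$ be a standard Brownian motion.

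\begin{theorem}\label{thm:laws}
Let $m\in(1,\infty]$ and let the walk be transient. With $K\in(0,\infty)$ the constant of Theorem \ref{thm:tail} below, the following convergences in distribution hold under $\P(\cdot|\cS)$. They also hold under ${\rm P}^\eta$ for $\P(\cdot|\cS)$-almost every $(\T,\eta)$.
\begin{itemize}
\item[(a)] If $\kappa<1$, then $n^{-\kappa}|X_n|\to(K\Gamma(1-\kappa))^{-1}\mathscr L_\kappa^{-\kappa}$.
\item[(b)] If $\kappa=1$, then $n^{-1}(\log n)^2(|X_n|-u_n)\to-K^{-1}\mathscr L_1$ for a deterministic sequence $u_n\sim n/(K\log n)$.
\item[(c)] If $1<\kappa<2$, then $n^{-1/\kappa}(|X_n|-vn)\to-v\,(vK|\Gamma(1-\kappa)|)^{1/\kappa}\mathscr L_\kappa$.
\item[(d)] If $\kappa=2$, then $\big((n\log n)^{-1/2}(|X_{nt}|-vnt)\big)_{t\in[0,1]}\to\sqrt{v^3K}\,W$.
\item[(e)] If $\kappa>2$, then $\big(n^{-1/2}(|X_{nt}|-vnt)\big)_{t\in[0,1]}\to\sigma W$ for a constant $\sigma\in(0,\infty)$.
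\end{itemize}
In (d) and (e), $|X|$ is interpolated linearly and the convergence is in $C[0,1]$.
\end{theorem}

The closest earlier results are the following. For trees without leaves and transition ratios bounded away from $0$ and $\infty$, A\"id\'ekon \cite{Aid08} proved that $|X_n|=n^{\kappa+o(1)}$ when $\kappa\le1$, where $\kappa$ is the length of the interval $\{\Lambda\le1\}$, as in our Case I. For trees with leaves and i.i.d.\ biases in a compact subset of $(1,\infty)$, Hammond \cite{Ham} proved the annealed analogue of (a), where $\kappa$ is the positive root of $\Lambda=1$, as in our Case III. Neither result covers Dirichlet environments. Collevecchio, Takei and Uematsu \cite{CTU} proved the annealed version of (e) on regular trees under a moment condition that here reads $d\alpha_c>2$. A quenched central limit theorem for a constant bias is due to Bowditch \cite{Bow}. The quenched statement in (a) contrasts with $\mathbb Z$, where there is no quenched limit law for $\kappa<1$ \cite{PZ}.

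The classical ERRW on the $d$-ary tree has undirected edges of initial weight $1$, increased by $\Delta$ at each crossing. It corresponds to $\alpha_p=(1+\Delta)/(2\Delta)$ and $\alpha_c=1/(2\Delta)$ \cite{Pem}, once the finitely many round trips to $\rho_*$ are deleted. We obtain the following.

\begin{corollary}\label{cor:errw}
The transient ERRW on the $d$-ary tree, $d\ge2$, obeys the annealed laws of Theorem \ref{thm:laws} with $\kappa=d/\Delta+1/2$. It satisfies the central limit theorem with scaling $\sqrt n$ if and only if $\Delta<2d/3$. In particular it does so for $\Delta=1$ and every $d\ge2$.
\end{corollary}

For $\Delta=1$ the central limit theorem was known for $d\ge70$ \cite{Col} and then for $d\ge4$ \cite{CTU}. For general $\Delta$ it was known for $\Delta<d/4$ \cite{CTU}.

Theorem \ref{thm:laws} rests on the exact tail of the regeneration time. Let $\hP:=\P(\cdot|\tau_{\rho_*}=\infty)$. Let $\Theta_1$ be the first time at which the walk moves from a vertex to one of its children along an edge that it crosses only once, and let $\ell:=|X_{\Theta_1}|$.

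\begin{theorem}\label{thm:tail}
Let $m\in(1,\infty]$ and let the walk be transient. Under $\hP$, the variable $\ell$ has an exponential moment, and there is $K\in(0,\infty)$, given by \eqref{eq:K}, such that
\[
\hP(\Theta_1>t)\sim K\,\hE[\ell]\,t^{-\kappa},\qquad t\to\infty .
\]
\end{theorem}

Our tool is the branching process of edge local times. It goes back to \cite{KKS}, and was used for recurrent walks on trees by A\"id\'ekon and de Raph\'elis \cite{AdR}. For a transient walk this process has a spine, the ray along which the walk escapes. We show that the local times along the spine form a reversible Markov chain. This symmetry is related to the path reversal of \cite{Aid14,QX}, and the function $\Phi$ comes from \cite{QX}. It gives an exact formula for the mean number of edges with a given local time between two regenerations. We pass from this formula to the tail of $\Theta_1$ by a telescoping identity, inspired by the implicit renewal theory of Goldie \cite{Gol} and of Jelenkovi\'c and Olvera-Cravioto \cite{JO}. Large degrees do no harm, because the walk has a fixed chance of escaping for good each time it enters a new child.

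Section \ref{sec:prelim} recalls the regeneration structure and computes the lower tail of $\beta$. Section \ref{sec:local} describes the edge local times and proves Theorem \ref{thm:speed}. Theorem \ref{thm:tail} is proved in Section \ref{sec:tail}, and Theorem \ref{thm:laws} in Section \ref{sec:laws}.

\section{Preliminaries}\label{sec:prelim}
From now on the walk is transient, and we write $a:=\alpha_p$ and $b:=\alpha_c$. The letters $c,C$ denote constants in $(0,\infty)$. They may change from line to line and depend on the exponents under consideration, but never on $k$, $n$, $s$ or $t$. We write $G(u)$ for a gamma variable with shape $u$ and rate $1$. Distinct occurrences are independent.

\subsection{Facts about Regeneration Time}
A time $n\ge1$ is a regeneration epoch if $X_n\in\T$ is visited for the first time at time $n$ and its parent is never visited afterwards. Let $\Theta_1<\Theta_2<\cdots$ be these epochs. The following is standard; see \cite[Section 3]{LPP} and \cite[Section 2.1]{QX}.

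\begin{fact}\label{fact:reg}
Under $\P(\cdot|\cS)$, all the $\Theta_k$ are finite. Given $(X_j)_{j\le\Theta_k}$ and the tree and environment outside the subtree of $X_{\Theta_k}$, this subtree, its environment and the walk after $\Theta_k$ have the law $\hP$. In particular the pairs $(\Theta_{k+1}-\Theta_k,|X_{\Theta_{k+1}}|-|X_{\Theta_k}|)$, $k\ge1$, are i.i.d., distributed as $(\Theta_1,\ell)$ under $\hP$.
\end{fact}

Finiteness also follows from Lemma \ref{lem:spine} below. For the rest, let $\mathbf x$ be a possible value of $(X_j)_{j\le\Theta_k}$, with endpoint $x$. This value is taken exactly when the walk starts with $\mathbf x$ and then never returns to $x_*$. The first condition does not involve the subtree of $x$, and the second involves nothing else.

\subsection{Facts about the Conductance}
We can write $A_i:=\eta(\rho,\rho i)/\eta(\rho,\rho_*)=G_i/G_0$, where $G_0$ has shape $a$, the other $G_i$ have shape $b$, and these gamma variables and $\nu$ are independent. If $\beta_i$ is the conductance of the subtree of $\rho i$, the Markov property gives
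\begin{equation}\label{eq:rec}
\frac{\beta}{1-\beta}=\sum_{i=1}^{\nu}A_i\beta_i .
\end{equation}
So $\P(\beta=0)$ is a fixed point of $f$, and $\{\beta>0\}=\cS$ a.s. We use the following implicit renewal theorem.

\begin{fact}[{\cite[Lemma 2.2, Theorem 2.3]{Gol}}]\label{fact:goldie}
Let $M,Y\ge0$ be independent and $r>0$. Assume that $\E[M^r]=1$, that $\E[M^r\log^+M]<\infty$, and that the law of $\log M$ given $M>0$ is non-arithmetic. Then $\E[M^r\log M]\in(0,\infty)$. If the integral below converges absolutely, then
\[
\lim_{t\to\infty}t^r\P(Y>t)=\frac1{\E[M^r\log M]}\int_0^\infty\big(\P(Y>t)-\P(MY>t)\big)t^{r-1}\,\d t .
\]
\end{fact}

\begin{lemma}\label{lem:beta}
There is $c_\beta\in(0,\infty)$ such that $\P(0<\beta\le y)\sim c_\beta y^r$ as $y\to0$.
\end{lemma}

The first step of the proof adapts \cite[Lemma 2.2]{Aid08} and \cite[Lemma 4.1]{QX} so as to avoid moments of $\nu$.

\begin{proof}
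We work conditionally on $\cS$. Let $Y:=1/\beta$, and let $\mu\ge1$ be the number of children of $\rho$ with an infinite subtree, so that $\P(\mu=1|\cS)=f'(q)$. After relabelling,
\begin{equation}\label{eq:Y}
Y=1+\Big(\sum_{i=1}^{\mu}A_i/Y_i\Big)^{-1},
\end{equation}
where the $Y_i$ are i.i.d.\ copies of $Y$, and $(Y_i)$, $(A_i)$ and $\mu$ are independent. On $\{\mu\ge2\}$, the last term is at most $(Y_1\wedge Y_2)/(A_1\wedge A_2)$.

{\it Step 1: $\E[Y^u|\cS]<\infty$ for $0<u<r\wedge b$.} Let $1/Y^{(n)}$ be the quenched probability of reaching, before $\rho_*$, a vertex of generation $n$ with an infinite subtree. Then $Y^{(0)}=1$, $Y^{(n)}\uparrow Y$, and $Y^{(n+1)}$ is given by \eqref{eq:Y} with $Y_i^{(n)}$ in place of $Y_i$. Put $y_n:=\E[(Y^{(n)})^u|\cS]$. For $\delta,L>0$, use $(1+y)^u\le C_\delta+(1+\delta)y^u$ and $(y\wedge y')^u\le L^u+y^u\one_{\{y'>L\}}$ to get
\[
y_{n+1}\le C_\delta+(1+\delta)\Big(\Lambda(-u)y_n+\E[(A_1\wedge A_2)^{-u}]\big(L^u+\P(Y>L|\cS)y_n\big)\Big).
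\]
Here $\Lambda(-u)<1$, and $\E[(A_1\wedge A_2)^{-u}]<\infty$ because $u<b$. For $\delta$ small and $L$ large the coefficient of $y_n$ is less than $1$, so $(y_n)$ is bounded.

{\it Step 2: Cases I and III.} Let $M:=\one_{\{\mu=1\}}/A_1$. Then $\E[M^r|\cS]=\Lambda(-r)=1$, and the other assumptions on $M$ in Fact \ref{fact:goldie} hold because $r<b$ and $A_1$ has a density. Since $Y>MY_1$, the integrand there is nonnegative and the integral equals $r^{-1}\E[Y^r-(MY_1)^r|\cS]>0$. On $\{\mu=1\}$ we have $Y^r-(MY_1)^r\le C(1+(MY_1)^{(r-1)_+})$. On $\{\mu\ge2\}$ we have $Y\le1+\sqrt{Y_1Y_2}/(A_1\wedge A_2)$. By Step 1 the integral is finite, and Fact \ref{fact:goldie} applies.

{\it Step 3: Case II.} Let $\Sigma:=\sum_{i\le\nu}G_i\beta_i$ and $\psi_0(s):=\E[(1+s\beta)^{-b}]$, so that $\E[e^{-s\Sigma}]=f(\psi_0(s))\le\psi_0(s)^d$. Choose $u\in(b/d,b)$. By Step 1, $\psi_0(s)\le Cs^{-u}$, so $\P(\Sigma\le y)\le Cy^{du}$ and $\E[\Sigma^{-b}]<\infty$. As $1/\beta=1+G_0/\Sigma$, we get $\E[\beta^{-b}]<\infty$. By monotone convergence $s^b\psi_0(s)\to\E[\beta^{-b}]$, and therefore $\E[e^{-s\Sigma}]\sim cs^{-r}$. Karamata's Tauberian theorem gives $\P(\Sigma\le y)\sim cy^r$. Finally $\P(\beta\le y)=\P(\Sigma\le G_0y/(1-y))$, and we conclude by dominated convergence.
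\end{proof}

For $k\ge0$, define
\[
h(k):=\E[(1-\beta)^k],\qquad g(k):=\E[\beta(1-\beta)^k]=h(k)-h(k+1).
\]
Set $r_1:=r$, and set $r_0:=r$ if $p_0=0$ and $r_0:=0$ if $p_0>0$. Then $\kappa=r_0+r_1+a-b$. Lemma \ref{lem:beta} and the Abelian theorem for Laplace transforms give the first two of the estimates
\begin{equation}\label{eq:asymp}
h(k)\sim ck^{-r_0},\qquad g(k)\sim ck^{-r_1-1},\qquad\Phi(k)\sim ck^{b+1-a},
\end{equation}
and the third is Stirling's formula.

\section{Edge local times}\label{sec:local}
\subsection{Trees, Excursions and Types}
We attach to each vertex $x$ a stack of i.i.d.\ neighbours with law $\eta(x,\cdot)$. At its $j$-th visit to $x$, the walk moves to the $j$-th element of the stack. We start the walk from $\rho_*$, which only adds a first step, and cut it into excursions from $\rho_*$.

For $k\ge1$ and $\eps\in\{0,1\}$, let $\mathcal E(k,\eps)$ be the event that the first $k-1$ excursions return to $\rho_*$, and that the $k$-th returns if $\eps=0$ and does not if $\eps=1$. Its probability is
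\[
w(k,0):=h(k),\qquad w(k,1):=g(k-1).
\]
We also let $\mathcal E(0,0)$ be the sure event and $w(0,0):=1$. Let $\P_{k,\eps}$ be the law, given $\mathcal E(k,\eps)$, of the tree, the environment and the first $k$ excursions. Thus $\hP=\P_{1,1}$, and $\P(\cdot|\cS)$ is a mixture of the laws $\P_{k,1}$.

Let $N_x$ be the number of jumps from $x_*$ to $x$ during these excursions. Put $\eps_x:=1$ if the last of them is never followed by a jump from $x$ to $x_*$, and $\eps_x:=0$ otherwise. We call $(N_x,\eps_x)$ the {\bf type} of $x$. Under $\P_{k,\eps}$ the root has type $(k,\eps)$. A vertex with $\eps_x=1$ is a.s.\ visited finitely often, so it has exactly one child with the same property. Under $\P_{k,1}$ these vertices therefore form a ray $\rho=\xi_0,\xi_1,\dots$, the {\bf spine}.

For $s>0$ and $j\ge0$, let
\[
Q_s(j):=\frac{(b)_j}{j!}\frac{s^j}{(1+s)^{j+b}},\qquad\omega_0(j):=h(j),\qquad\omega_1(j):=jg(j-1),
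\]
with $\omega_1(0)=0$. By \eqref{eq:asymp}, $\omega_\eps(j)\sim cj^{-r_\eps}$. Let $\psi_\eps(s):=\sum_{j\ge0}Q_s(j)\omega_\eps(j)$. The binomial series gives
\[
\psi_0(s)=\E[(1+s\beta)^{-b}],\qquad\psi_1(s)=-s\psi_0'(s).
\]

\begin{lemma}\label{lem:branching}
Under $\P_{k,\eps}$, given $\nu$ and the types $(j_i,\eps_i)$ of the children of $\rho$, the subtrees of the visited children, with their environments and the excursions made in them, are independent with laws $\P_{j_i,\eps_i}$. Moreover, if $\sum_i\eps_i=\eps$, the probability that $\nu=n$ and that the children have types $(j_i,\eps_i)_{i\le n}$ is
\begin{equation}\label{eq:offspring}
\frac{p_n}{w(k,\eps)}\frac{(a)_{k-\eps}}{(k-1)!}\int_0^\infty\frac{s^{k-\eps-1}}{(1+s)^{k-\eps+a}}\prod_{i=1}^nQ_s(j_i)\omega_{\eps_i}(j_i)\,\d s .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\nu=n$, the types of the children, and the sequence of exits from $\rho$. This sequence has length $J=k-\eps+\sum_ij_i$. It ends with $\rho_*$ if $\eps=0$, and with the child for which $\eps_i=1$ otherwise. The corresponding event says that the stack of $\rho$ starts with the given sequence and that $\mathcal E(j_i,\eps_i)$ occurs in the $i$-th subtree for each $i$. These $n+1$ conditions are independent, which proves the first claim.

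There are $(J-1)!/((k-1)!\prod_i(j_i-\eps_i)!)$ possible sequences. By the formula for Dirichlet moments, each has probability $(a)_{k-\eps}\prod_i(b)_{j_i}/(a+nb)_J$. We get \eqref{eq:offspring} from $w(j_i,\eps_i)/(j_i-\eps_i)!=\omega_{\eps_i}(j_i)/j_i!$ and
\[
\frac{(J-1)!}{(a+nb)_J}=\int_0^\infty\frac{s^{J-1}}{(1+s)^{J+a+nb}}\,\d s .\qedhere
\]
\end{proof}

Thus the types of the visited vertices form a multitype Galton-Watson process.

\subsection{Local Times Seen from the Spine}
Let $Z_n:=N_{\xi_n}-1$. The regeneration epochs are the hitting times of the vertices $\xi_n$ with $n\ge1$ and $Z_n=0$. In particular $\ell=\min\{n\ge1:Z_n=0\}$.

\begin{lemma}\label{lem:spine}
Under $\P_{k,1}$, $(Z_n)$ is an irreducible, aperiodic and positive recurrent Markov chain on $\{0,1,\dots\}$. It is reversible, with stationary law $\pi(j)$ proportional to $\Phi(j)g(j)^2$.
\end{lemma}

\begin{proof}
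Sum \eqref{eq:offspring} over $n$, the position of the spine child and the types of the other children. The transition probability from $i$ to $j$ is then $L(i,j)g(j)/g(i)>0$, where
\[
L(i,j)=\frac{(a)_i}{i!}\frac{(b)_{j+1}}{j!}\int_0^\infty\frac{s^{i+j}}{(1+s)^{i+j+1+a+b}}f'(\psi_0(s))\,\d s .
\]
Since $(b)_{j+1}=b(b+1)_j$, the product $\Phi(i)L(i,j)$ is symmetric in $i$ and $j$. This is detailed balance for $\Phi g^2$. By \eqref{eq:asymp},
\begin{equation}\label{eq:pi}
\Phi(j)g(j)^2\sim cj^{-1-(2r+a-b)},
\end{equation}
which is summable because $2r+a-b\ge\kappa>0$.
\end{proof}

Under $\P_{k,\eps}$, define the {\bf block} $\B$ as the set of visited vertices $x$ such that no vertex on the path from $\rho$ to $x$, except possibly $\rho$, has type $(1,1)$. Under $\hP$ it is the set of vertices of $\T$ visited before $\Theta_1$, and
\begin{equation}\label{eq:Theta}
\Theta_1=\sum_{x\in\B}(2N_x-\eps_x).
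\end{equation}
Indeed, the edge $\{x_*,x\}$ is crossed $2N_x-\eps_x$ times, and the term $x=\rho$ accounts for the last step. Let $U(k,\eps)$ be the mean number of vertices of type $(k,\eps)$ in $\B$ under $\hP$, and $U(k):=U(k,0)+U(k,1)$. Since $p_n>0$ for some $n\ge2$, formula \eqref{eq:offspring} shows that $U(k,\eps)>0$ for all $k\ge1$ and both values of $\eps$.

\begin{proposition}\label{prop:green}
For every $k\ge0$,
\[
U(k+1,1)=\frac{\Phi(k)g(k)^2}{g(0)^2},\qquad\sum_{j>k}U(j)=\frac{\Phi(k)g(k)h(k)}{g(0)^2}.
\]
\end{proposition}

\begin{proof}
The mean number of visits of $Z$ to $k$ during an excursion from $0$ is $\pi(k)/\pi(0)$. This is the first identity.

For the second, run only the first excursion from $\rho_*$, whose law is $h(1)\P_{1,0}+g(0)\P_{1,1}$. Fix a word $x$ of length $n\ge1$. Consider the event that $x\in\T$ and that the excursion would enter $x$ more than $k$ times if $x$ were a leaf. It does not depend on the subtree of $x$; let $P_x$ be its probability. Then $N_x>k$ with probability $P_xh(k)$, and $x$ has type $(k+1,1)$ with probability $P_xg(k)$. Put $e_n^\eps:=\E_{1,\eps}[\#\{x:|x|=n,\ N_x>k\}]$. Summing over $x$ gives
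\begin{equation}\label{eq:level}
h(1)e_n^0+g(0)e_n^1=g(0)\,\hP(Z_n=k)\frac{h(k)}{g(k)} .
\end{equation}
Let $e_n:=\hE[\#\{x\in\B:|x|=n,\ N_x>k\}]$. Cutting the tree at the vertices of type $(1,1)$, we find
\[
e_n^1=\sum_{j=0}^n\hP(Z_j=0)\,e_{n-j}.
\]
By \eqref{eq:level} the sequence $(e_n^1)$ is bounded, and $\hP(Z_j=0)\to\pi(0)>0$. Fatou's lemma shows that $\sum_ne_n<\infty$, and dominated convergence that $e_n^1\to\pi(0)\sum_je_j$. Under $\hP$ the root has a child of type $(1,0)$ with positive probability, and all visited descendants of such a child are in $\B$. Hence $e_n^0\le Ce_{n+1}\to0$. Letting $n\to\infty$ in \eqref{eq:level}, we obtain $\pi(0)\sum_je_j=\pi(k)h(k)/g(k)$, which is the claim.
\end{proof}

Taking $k=0$ gives $\hE[\#\B]=1/g(0)$. Since every type occurs in $\B$ with positive probability,
\begin{equation}\label{eq:finite}
\E_{k,\eps}[\#\B]<\infty\qquad\text{for all }k\ge1,\ \eps\in\{0,1\}.
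\end{equation}
By \eqref{eq:asymp}, there is also $c_*\in(0,\infty)$ such that
\begin{equation}\label{eq:Utail}
\sum_{k>t}U(k)\sim c_*t^{-\kappa},\qquad t\to\infty .
\end{equation}

\subsection{Speed Formula}
\begin{proof}[Proof of Theorem \ref{thm:speed}]
Between $\Theta_k$ and $\Theta_{k+1}$ the walk stays in the $k$-th block, whose size is a.s.\ $o(k)$ by \eqref{eq:finite}. So Fact \ref{fact:reg} and the law of large numbers give $v=\hE[\ell]/\hE[\Theta_1]$, where $\hE[\ell]=1/\pi(0)<\infty$. By \eqref{eq:Theta}, $\hE[\Theta_1]$ lies between $\sum_kkU(k)$ and twice this sum. By \eqref{eq:Utail} it is finite if and only if $\kappa>1$. Finally, Proposition \ref{prop:green} gives
\begin{align*}
g(0)^2\,\hE[\ell]&=\sum_{k\ge0}\Phi(k)g(k)^2,\\
g(0)^2\,\hE[\Theta_1]&=\sum_{k\ge0}\Phi(k)g(k)\big(2h(k)-g(k)\big)=\sum_{k\ge0}\Phi(k)\big(h(k)^2-h(k+1)^2\big).
\end{align*}
These are the numerator and the denominator of \eqref{eq:speed}.
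\end{proof}

\section{Tail of the regeneration time}\label{sec:tail}
Set $\gamma:=(r-b)_+$, which vanishes in Cases I and III and is positive in Case II. We will use exponents in $I:=(0,\kappa)\setminus\{\gamma\}$. From \eqref{eq:kappa},
\begin{equation}\label{eq:gamma}
0<\kappa-\gamma\le a+r_0,\qquad\text{with }\kappa<a+r_0\text{ in Cases I and III.}
\end{equation}

\subsection{Offspring of a Large Type}
Under $\P_{k,\eps}$, let $D$ be the number of visited children of $\rho$ and $(N_1,\eps_1),\dots,(N_D,\eps_D)$ their types. The spine child comes first when $\eps=1$, and the others are listed by increasing label. Put $N_0:=k$. The ratios $N_i/k$ will converge to the following random vector $(B_i)_{i\le\tilde\nu}$.
\begin{itemize}
\item In Case I, $\tilde\nu=1$ and $B_1=G(b-r)/G(a+r)$.
\item In Case II, $\tilde\nu=0$.
\item In Case III, $\P(\tilde\nu=n)=p_nq^{n-1}$ for $n\ge0$, and $(B_i)$ is distributed as $(G_i/G_0)$ and independent of $\tilde\nu$.
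\end{itemize}
In Cases I and III, \eqref{eq:interval} and $\Lambda(-r)=1$ show that for $0<p<\kappa$,
\begin{equation}\label{eq:contract}
\E\Big[\Big(\frac{G(b-r)}{G(a+r)}\Big)^p\Big]=\Lambda(p-r)<1,\qquad\E\Big[\sum_{i\le\tilde\nu}B_i^p\Big]=\Lambda(p-r_0)<1 .
\end{equation}

\begin{lemma}\label{lem:one}
\begin{itemize}
\item[(a)] Let $z\ge0$ and $u,u'\in I$. For all $k\ge1$ and $\eps\in\{0,1\}$,
\[
\E_{k,\eps}[(1+D)^z]\le C,\qquad\E_{k,\eps}\Big[(1+D)^z\sum_{i=1}^DN_i^u\Big]\le Ck^{(u-\gamma)_+}.
\]
If moreover $(u-\gamma)_++(u'-\gamma)_+<a+r_0$, then
\[
\E_{k,\eps}\Big[(1+D)^z\sum_{0\le i\ne j\le D}N_i^uN_j^{u'}\Big]\le Ck^{u+u'}.
\]
\item[(b)] Let $k\to\infty$. In Case I, and in Case III with $\eps=0$, $(N_i/k)_{1\le i\le D}$ converges in distribution to $(B_i)_{i\le\tilde\nu}$. In Case III with $\eps=1$, $N_1/k$ converges in distribution to $G(b-r)/G(a+r)$.
\end{itemize}
\end{lemma}

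\begin{proof}
We treat the integration variable in \eqref{eq:offspring} as an extra random variable $S$. Its density is proportional to
\[
\chi_k(s):=\frac{s^{k-1}}{(1+s)^{k+a}}\varphi_\eps(s),\qquad\varphi_0:=f\circ\psi_0,\qquad\varphi_1(s):=-(1+s)\varphi_0'(s).
\]
Given $S=s$, the law of $\nu$ is proportional to $p_n\psi_0(s)^n$ if $\eps=0$, and to $np_n\psi_0(s)^{n-1}$ if $\eps=1$. Given also $\nu$ and the position of the spine child, the local times of the children are independent, with laws proportional to $Q_s\omega_0$ off the spine and to $Q_s\omega_1$ on it. Hence, given $S=s$ and $D$, the variables $N_1,\dots,N_D$ are independent, and $N_i$ has a law proportional to $Q_s(j)\omega_{\eps_i}(j)$, $j\ge1$.

{\it Step 1: the children given $S$.} Suppose that $c_j\ge0$ and $c_j\sim j^{\lambda-1}$. As $s\to\infty$, the series $\sum_jc_j(s/(1+s))^j$ is equivalent to $\Gamma(\lambda)s^\lambda$ if $\lambda>0$, and has a finite positive limit if $\lambda<0$. We have $(b)_j\omega_\eps(j)/j!\sim cj^{b-r_\eps-1}$ and $r_\eps\ne b$. It follows that
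\begin{equation}\label{eq:givenS}
\psi_\eps(s)\sim cs^{-(r_\eps\wedge b)},\qquad\E_{k,\eps}[N_i^u|S,D]\le C(1+S)^{(u-\gamma)_+}\quad(u\in I).
\end{equation}
For the second bound with $S\le1$, note that the conditional law of $N_i$ increases stochastically with $S$. In Cases I and III, the same estimate applied to Laplace transforms shows that, given $S=s\to\infty$, the local time of a child divided by $s$ converges in distribution. The limit is $G(b-r_0)$ off the spine and $G(b-r_1)$ on it.

{\it Step 2: the variable $S$.} As $s\to\infty$ we have $\psi_0(s)\to q$ and $\varphi_1(s)\sim f'(\psi_0(s))\psi_1(s)$. Moreover $f(y)\sim p_dy^d$ and $f'(y)\sim dp_dy^{d-1}$ as $y\to0$ when $p_0=0$. In each of the three cases, \eqref{eq:givenS} then gives $\varphi_\eps(s)\sim cs^{-r_\eps}$. Also $\int_0^1\varphi_\eps\le2$, because $\varphi_0$ is monotone with values in $[0,1]$. We have
\[
\chi_k(s)\le2^{1-k}\varphi_\eps(s)\quad(s<1),\qquad\chi_k(s)\le Ce^{-k/(2s)}s^{-1-a-r_\eps}\quad(s\ge1),
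\]
and $k^{1+a+r_\eps}\chi_k(ky)\to ce^{-1/y}y^{-1-a-r_\eps}$ for $y>0$. By dominated convergence, $S/k$ converges in distribution to $1/G(a+r_\eps)$, and
\begin{equation}\label{eq:S}
\P_{k,\eps}(S<1)\le Ck^{a+r}2^{-k},\qquad\E_{k,\eps}[(1+S)^u]\le Ck^u\quad(0\le u<a+r_0).
\end{equation}

{\it Step 3: the variable $D$.} Given $S=s$, the law of $\nu$ decreases stochastically with $s$. At $s=1$ it has an exponential tail, because $\psi_0(1)<1$. As $D\le\nu$, the quantity $\E_{k,\eps}[(1+D)^z;S\ge1]$ is bounded in $k$. Next, for the walk to visit $n$ children of $\rho$, its first excursions into the first $n-1$ of them must return. The order in which children are visited is determined by the stack of $\rho$, so
\[
\P_{k,\eps}(D\ge n)\le h(1)^{n-1}/w(k,\eps)\le Ck^{r+1}h(1)^{n-1},
\]
where $h(1)<1$. By the Cauchy--Schwarz inequality and \eqref{eq:S}, $\E_{k,\eps}[(1+D)^z;S<1]$ is bounded too.

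{\it Step 4: conclusion.} Step 3 is the first bound of (a). For the other two, condition on $(S,D)$, apply \eqref{eq:givenS}, and separate $D$ from $S$ by H\"older's inequality. Step 3 and \eqref{eq:S} finish the proof, since $(u-\gamma)_+<a+r_0$ for $u\in I$ by \eqref{eq:gamma}.

For (b), let $S=s\to\infty$. In Case I the conditional law of $\nu$ concentrates on $1$. In Case III with $\eps=0$ it converges to $(p_nq^{n-1})_n$. The claims follow from the limits in Steps 1 and 2, which also show that all the children are visited with probability tending to $1$.
\end{proof}

\subsection{Moment Estimates}
\begin{lemma}\label{lem:decay}
For $p\in I$ there is $\theta<1$ such that, for all $k$, $\eps$ and $n$,
\[
\E_{k,\eps}\Big[\sum_{x\in\B,\,|x|=n}N_x^p\Big]\le C\theta^nk^p .
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the mean matrix of the block, that is, $\mathcal MV(k,\eps):=\E_{k,\eps}[\sum_{x\in\B,|x|=1}V(N_x,\eps_x)]$. Take $V(k,0):=k^p$ and $V(k,1):=\lambda k^p$, with $\lambda\ge1$ to be chosen. Lemma \ref{lem:one}(a) gives $\mathcal MV\le CV$. We claim that
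\[
\limsup_{k\to\infty}k^{-p}\,\E_{k,\eps}\Big[\sum_{1\le i\le D,\ \eps_i=\eps}N_i^p\Big]<1 .
\]
In Case II the limit is $0$ by Lemma \ref{lem:one}(a). In Cases I and III, Lemma \ref{lem:one}(a) with an exponent slightly larger than $p$ gives uniform integrability, and the claim follows from Lemma \ref{lem:one}(b) and \eqref{eq:contract}.

When $\eps=1$, the children off the spine contribute at most $Ck^p$ to $\mathcal MV$, with $C$ independent of $\lambda$. So for $\lambda$ large there are $\theta_0<1$ and a finite set $\mathcal F$ of types such that $\mathcal MV\le\theta_0V$ outside $\mathcal F$, and $\mathcal MV\le\theta_0V+C$ everywhere. The finite functions $V_n:=\sum_{j=0}^n\mathcal M^jV$ therefore satisfy
\[
V_n(k,\eps)\le V(k,\eps)+\theta_0V_n(k,\eps)+C\,\E_{k,\eps}[\#\B].
\]
By \eqref{eq:finite}, $V_\infty:=\lim_nV_n$ is finite. Choose $C_1\ge1/(1-\theta_0)$ such that $V_\infty\le C_1V$ on $\mathcal F$. Since $V_{n+1}=V+\mathcal MV_n$, induction on $n$ shows that $V_n\le C_1V$ everywhere. Hence $\mathcal MV_\infty=V_\infty-V\le(1-1/C_1)V_\infty$, and $\mathcal M^nV\le C_1(1-1/C_1)^nV$.
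\end{proof}

For $x\in\B$, let $T_x$ be the sum of $2N_y-\eps_y$ over the vertices $y\in\B$ in the subtree of $x$. Put $T_x:=0$ for $x\notin\B$, and $T:=T_\rho$. Under $\hP$ we have $T=\Theta_1$. Write $t_0:=2k-\eps$, and let $t_1,\dots,t_D$ be the values of $T_x$ at the visited children of $\rho$, so that $T=t_0+\dots+t_D$. Let
\[
\Pi_{u,u'}:=\sum_{0\le i\ne j\le D}t_i^ut_j^{u'} .
\]
Since $\B$ is finite, every function $\phi$ with $\phi(0)=0$ satisfies the telescoping identity
\begin{equation}\label{eq:telescope}
\phi(T)=\sum_{x\in\B}\Big(\phi(T_x)-\sum_{i=1}^{\nu(x)}\phi(T_{xi})\Big).
\end{equation}

\begin{lemma}\label{lem:moments}
For $p\in I$, we have $\E_{k,\eps}[T^p]\le Ck^p$ for all $k$ and $\eps$.
\end{lemma}

\begin{proof}
For $p\le1$, use $T^p\le2\sum_{x\in\B}N_x^p$ and Lemma \ref{lem:decay}. Let $p>1$, and assume the claim for all exponents in $I$ up to $\max(1,p-1/2)$. Choose $u\in(1/2,1)$ with $u,p-u\in I$. If $D\ge1$, let $t_j$ and $t_i$ be the largest and the second largest of $t_0,\dots,t_D$. Then
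\[
T^p-t_j^p\le pT^{p-1}Dt_i\le p(1+D)^pt_i^ut_j^{p-u}.
\]
Consequently, for any value of $D$,
\[
0\le T^p-\sum_{l=1}^Dt_l^p\le t_0^p+p(1+D)^p\,\Pi_{u,p-u}.
\]
Given the types of the children, Lemma \ref{lem:branching} and the induction hypothesis bound the mean of $\Pi_{u,p-u}$ by $C\sum_{i\ne j}N_i^uN_j^{p-u}$. By \eqref{eq:gamma}, $(u-\gamma)_++(p-u-\gamma)_+\le(p-\gamma)_+<a+r_0$. So Lemma \ref{lem:one}(a) gives $\E_{k,\eps}[T^p-\sum_{l\ge1}t_l^p]\le Ck^p$. Now \eqref{eq:telescope} yields $\E_{k,\eps}[T^p]\le C\,\E_{k,\eps}[\sum_{x\in\B}N_x^p]$, and Lemma \ref{lem:decay} concludes.
\end{proof}

Let $R^{(0)}:=1$ and $R^{(n+1)}:=1+\sum_{i\le\tilde\nu}B_iR_i^{(n)}$, where the $R_i^{(n)}$ are i.i.d.\ copies of $R^{(n)}$, independent of $(B_i)_{i\le\tilde\nu}$. Built on a single weighted tree, this sequence increases to a limit $R=1+\sum_{i\le\tilde\nu}B_iR_i$. The limit is a.s.\ finite, by \eqref{eq:contract} with $p\le1$. In Case II, $R=1$.

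\begin{lemma}\label{lem:limit}
Let $k\to\infty$ under $\P_{k,\eps}$. In Case I, and in Case III with $\eps=0$, $(t_i/k)_{1\le i\le D}$ converges in distribution to $(2B_iR_i)_{i\le\tilde\nu}$. In Case II, $(t_1+\dots+t_D)/k\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $p\in I\cap(0,1]$. In Case II, Lemmas \ref{lem:moments} and \ref{lem:one}(a) give $\E_{k,\eps}[(t_1+\dots+t_D)^p]\le Ck^{(p-\gamma)_+}=o(k^p)$.

In the other cases, let $T^{(n)}$ be the part of the sum $T$ that comes from generations $0,\dots,n$. By Lemma \ref{lem:one}(b) the local times of the children tend to infinity in probability, and in Case III they all have $\eps_i=0$. Lemma \ref{lem:branching} and induction on $n$ therefore show that $T^{(n)}/k\to2R^{(n)}$ in distribution. By Lemma \ref{lem:decay}, $\E_{k,\eps}[(T-T^{(n)})^p]\le C\theta^nk^p$. Hence $T/k\to2R$ in distribution. Applying this in the subtree of each child proves the lemma.
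\end{proof}

\subsection{Exact Asymptotics}
\begin{proof}[Proof of Theorem \ref{thm:tail}]
By Lemma \ref{lem:decay}, the height of $\B$ has an exponential tail under $\hP$, and so does $\ell$.

Fix $\delta>0$. Let $\phi$ be equal to $0$ on $[0,1]$, equal to $1$ on $[1+\delta,\infty)$, and linear in between. Put
\[
\Xi_t:=\phi(T/t)-\sum_{i=1}^D\phi(t_i/t).
\]
Since $|\Xi_t|\le1+D$ and $\hE[\#\B]<\infty$, we may take expectations in \eqref{eq:telescope}. This gives
\begin{equation}\label{eq:key}
\hE[\phi(\Theta_1/t)]=\sum_{k,\eps}U(k,\eps)\,\E_{k,\eps}[\Xi_t].
\end{equation}

{\it Step 1: domination.} There are $u,p\in I$ with $u\le1$ and
\[
\kappa':=u+p>\kappa,\qquad(u-\gamma)_++(p-\gamma)_+<a+r_0 .
\]
Indeed, by \eqref{eq:gamma} we can take $u$ small and then $p$ close to $\kappa$, with $u<\gamma$ in Case II. If $D\ge1$, let again $t_j\ge t_i$ be the two largest of $t_0,\dots,t_D$. Then
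\[
|\Xi_t|\le|\phi(T/t)-\phi(t_j/t)|+\sum_{l\ne j}\phi(t_l/t)+\phi(t_0/t).
\]
The first term is at most $C\min(1,Dt_i/t)\one_{\{(1+D)t_j>t\}}$, and the second at most $D\one_{\{t_i>t\}}$. Both are bounded by $C(1+D)^{1+p}(t_i/t)^u(t_j/t)^p$. The third is at most $(2k/t)^{\kappa'}$. So, for any value of $D$,
\[
|\Xi_t|\le Ct^{-\kappa'}\big(k^{\kappa'}+(1+D)^{1+p}\,\Pi_{u,p}\big).
\]
Lemmas \ref{lem:branching}, \ref{lem:moments} and \ref{lem:one}(a) give
\begin{equation}\label{eq:domination}
\E_{k,\eps}|\Xi_t|\le C\min\big(1,(k/t)^{\kappa'}\big).
\end{equation}

{\it Step 2: passage to the limit.} For $y>0$, let $H(y):=\phi(2yR)-\sum_{i\le\tilde\nu}\phi(2yB_iR_i)$. The function $y\mapsto\E[H(y)]$ is bounded and continuous. Leave aside Case III with $\eps=1$ for the moment. If $t\to\infty$ and $k/t\to y$, then $\Xi_t\to H(y)$ in distribution by Lemma \ref{lem:limit}. The family $(\Xi_t)$ is uniformly integrable by Lemma \ref{lem:one}(a). Hence $\E_{k,\eps}[\Xi_t]-\E[H(k/t)]\to0$, uniformly for $k/t$ in compact subsets of $(0,\infty)$. By \eqref{eq:domination} we also get $\E|H(y)|\le C\min(1,y^{\kappa'})$.

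Multiply \eqref{eq:key} by $t^\kappa$ and fix $\lambda>1$. By \eqref{eq:Utail} and \eqref{eq:domination}, the terms with $k/t\notin[1/\lambda,\lambda]$ contribute at most $C(\lambda^{\kappa-\kappa'}+\lambda^{-\kappa})$. On $[1/\lambda,\lambda]$, the measure with mass $t^\kappa U(k)$ at $k/t$ converges weakly to $c_*\kappa y^{-\kappa-1}\d y$. In Case III, the terms with $\eps=1$ and $k\ge t/\lambda$ have total mass $O(t^{-r})$, by Proposition \ref{prop:green} and \eqref{eq:pi}, so they do not matter. Letting $t$ and then $\lambda$ tend to infinity, we obtain
\begin{align*}
\lim_{t\to\infty}t^\kappa\,\hE[\phi(\Theta_1/t)]&=c_*\int_0^\infty\E[H(y)]\,\kappa y^{-\kappa-1}\d y\\
&=2^\kappa c_*\,\E\Big[R^\kappa-\sum_{i\le\tilde\nu}(B_iR_i)^\kappa\Big]\int_0^\infty\phi(y)\kappa y^{-\kappa-1}\d y .
\end{align*}
The second equality is Fubini's theorem, which also shows that the last expectation converges absolutely. The last integral lies in $[(1+\delta)^{-\kappa},1]$, and
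\[
\hP(\Theta_1>(1+\delta)t)\le\hE[\phi(\Theta_1/t)]\le\hP(\Theta_1>t).
\]
Letting $\delta\to0$, we find $t^\kappa\hP(\Theta_1>t)\to K\hE[\ell]$, where
\begin{equation}\label{eq:K}
K:=2^\kappa\,\E\Big[R^\kappa-\sum_{i\le\tilde\nu}(B_iR_i)^\kappa\Big]\,\frac{\lim_{k\to\infty}k^\kappa\Phi(k)g(k)h(k)}{\sum_{k\ge0}\Phi(k)g(k)^2}<\infty .
\end{equation}

{\it Step 3: positivity.} The expectation in \eqref{eq:K} equals $\E[R^\kappa-(R-1)^\kappa]>0$ in Case I, and $1$ in Case II. In Case III we use a second moment argument. Let $Y_x$ be the number of vertices $y\in\B$ with $N_y>t$ in the subtree of $x$, and $Y:=Y_\rho$. By \eqref{eq:Utail}, $\hE[Y]\sim c_*t^{-\kappa}$. Sorting pairs of vertices by their last common ancestor,
\[
Y^2\le\sum_{x\in\B}\Big(2\cdot\one_{\{N_x>t\}}Y_x+\sum_{i\ne j}Y_{xi}Y_{xj}\Big).
\]
For $0<p<\kappa$, Lemma \ref{lem:decay} gives $\E_{k,\eps}[Y]\le C(k/t)^p$. If moreover $2p<a$, Lemma \ref{lem:one}(a) gives $\E_{k,\eps}[\sum_{i\ne j}Y_{\rho i}Y_{\rho j}]\le C(k/t)^{2p}$. Recall that $\kappa<a$. Choose $p,p'>0$ with $2p'<\kappa<2p<\min(2\kappa,a)$, and use $p$ for $k\le t$ and $p'$ for $k>t$. By \eqref{eq:Utail},
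\[
\hE[Y^2]\le C\sum_{k\le t}U(k)(k/t)^{2p}+C\sum_{k>t}U(k)(k/t)^{2p'}\le Ct^{-\kappa}.
\]
Therefore $\hP(\Theta_1>t)\ge\hP(Y\ge1)\ge\hE[Y]^2/\hE[Y^2]\ge ct^{-\kappa}$ for large $t$, and $K>0$.
\end{proof}

\section{Limit laws}\label{sec:laws}
\subsection{Annealed Laws}
\begin{proof}[Proof of Theorem \ref{thm:laws} under $\P(\cdot|\cS)$]
We combine Fact \ref{fact:reg} and Theorem \ref{thm:tail} with the classical limit theorems for sums of i.i.d.\ variables; see \cite[Chapter XVII]{Fel}, and \cite[Chapter 4]{Whi} for their functional forms. The first block is a.s.\ finite and plays no role. Put $\bar\ell:=\hE[\ell]$, $C_0:=K\bar\ell$, $L_k:=|X_{\Theta_k}|$ and $J_n:=\#\{k\ge1:\Theta_k\le n\}$. The heights of the blocks have exponential tails, so almost surely
\begin{equation}\label{eq:approx}
|X_n|=L_{J_n}+O(\log n),\qquad L_k=\bar\ell k+O(k^{2/3}).
\end{equation}

If $\kappa<1$, then $\Theta_k/(C_0\Gamma(1-\kappa)k)^{1/\kappa}\to\mathscr L_\kappa$. Since $\{J_n\ge k\}=\{\Theta_k\le n\}$, it follows that $J_n/n^\kappa\to\mathscr L_\kappa^{-\kappa}/(C_0\Gamma(1-\kappa))$. With \eqref{eq:approx} this gives (a).

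If $\kappa=1$, then $(\Theta_k-\vartheta(k))/(C_0k)\to\mathscr L_1$, where $\vartheta(y):=y(\hE[\Theta_1\wedge y]+c')$ for a suitable real constant $c'$. For large $n$, define $k_n$ by $\vartheta(k_n)=n$, so that $k_n\sim n/(C_0\log n)$. Fix $y\in\mathbb R$ and let $k:=\lceil k_n+yk_n/\log n\rceil$. Since $\hE[\Theta_1\wedge k]\sim C_0\log n$ and $\hE[\Theta_1\wedge k]-\hE[\Theta_1\wedge k_n]\to0$, we have $\vartheta(k)-n=C_0yk_n+o(k_n)$. Hence $\P(J_n\ge k|\cS)\to\P(\mathscr L_1\le-y)$, that is, $(J_n-k_n)(\log n)/k_n\to-\mathscr L_1$. With \eqref{eq:approx} this gives (b), with $u_n:=\bar\ell k_n$.

If $\kappa>1$, then $J_n/n\to v/\bar\ell$ a.s., and
\[
|X_n|-vn=(L_{J_n}-v\Theta_{J_n})-v(n-\Theta_{J_n})+O(\log n).
\]
The sequence $L_k-v\Theta_k$ is a random walk whose steps are distributed as $\ell-v\Theta_1$ under $\hP$. These steps are centred, their right tail is exponentially small, and their left tail is equivalent to $C_0v^\kappa t^{-\kappa}$. The rescaled random walk therefore converges as a process, as follows.
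\begin{itemize}
\item For $\kappa<2$, the scaling is $k^{1/\kappa}$, and the limit is the stable L\'evy process whose value at time $1$ is $-v(C_0|\Gamma(1-\kappa)|)^{1/\kappa}\mathscr L_\kappa$.
\item For $\kappa=2$, the truncated second moment is equivalent to $2C_0v^2\log t$. The scaling is $\sqrt{k\log k}$, and the limit is $v\sqrt{C_0}\,W$.
\item For $\kappa>2$, the scaling is $\sqrt k$, and the limit is $\hE[(\ell-v\Theta_1)^2]^{1/2}W$. The variance is positive because the left tail is not zero.
\end{itemize}
The limits are a.s.\ continuous at each fixed time, so we may substitute the random time $J_n\sim nv/\bar\ell$. The sequence $n-\Theta_{J_n}$ is tight by the renewal theorem, which gives (c). For $\kappa\ge2$, $\max_{k\le n}(\Theta_{k+1}-\Theta_k)$ is of order $n^{1/\kappa}$ in probability, so the error terms are negligible uniformly in time. This gives (d), and (e) with $\sigma^2=\hE[(\ell-v\Theta_1)^2]/\hE[\Theta_1]$.
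\end{proof}

\subsection{Quenched Laws}
We bound the variance of quenched expectations by running two walks in the same environment, a method due to Bolthausen and Sznitman \cite{BS} and used on trees in \cite{Bow}. Let $X$ and $X'$ be independent under ${\rm P}^\eta$, with regeneration epochs $\Theta_l$ and $\Theta'_l$.

\begin{lemma}\label{lem:separate}
There is $\theta<1$ such that $\P(X\text{ visits }X'_{\Theta'_l}\,|\,\cS)\le\theta^{l-1}$ for all $l\ge1$.
\end{lemma}

\begin{proof}
Let $x_i:=X'_{\Theta'_i}$. Let $\zeta_i$ be the quenched probability that a walk started from $x_i$ hits neither $(x_i)_*$ nor $x_{i+1}$. To visit $x_l$, the walk $X$ must pass through $x_1,\dots,x_{l-1}$ in this order. Given $\eta$ and $X'$, this has probability at most $\prod_{i<l}(1-\zeta_i)$.

The variable $\zeta_i$ depends only on the position of $x_{i+1}$ relative to $x_i$, and on the part of the subtree of $x_i$ that lies outside the subtree of $x_{i+1}$, with its environment. By Fact \ref{fact:reg} the $\zeta_i$ are i.i.d. With positive probability, $x_1$ has two children with infinite subtrees and $x_2$ is one of them. In that case $\zeta_1>0$. So we can take $\theta:=1-\E[\zeta_1|\cS]$.
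\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws} under ${\rm P}^\eta$]
Let $\mathcal Y_n$ be the rescaled variable of the theorem, with values in $\mathbb R$ or in $C[0,1]$. Let $l=l_n:=\lceil(\log n)^2\rceil$, and let $\tilde{\mathcal Y}_n$ be the same function of the shifted sequence $(|X_{\Theta_l+j}|-|X_{\Theta_l}|)_{j\ge0}$. This sequence differs from $(|X_j|)_{j\ge0}$ by at most $2\Theta_l$. By Theorem \ref{thm:tail} and the Borel--Cantelli lemma, $\Theta_l$ grows a.s.\ at most polynomially in $l$. All the scalings exceed a positive power of $n$. Hence
\begin{equation}\label{eq:shift}
\|\mathcal Y_n-\tilde{\mathcal Y}_n\|\to0\qquad\P(\cdot|\cS)\text{-a.s.}
\end{equation}

Let $\mathbf F$ be a Lipschitz function with values in $[0,1]$, and put
\[
\Upsilon_n:=\mathbf F(\tilde{\mathcal Y}_n)-\hE[\mathbf F(\mathcal Y_n)].
\]
By Fact \ref{fact:reg}, $\E[\Upsilon_n|\cS]=0$. Together with \eqref{eq:shift}, this shows that $\hE[\mathbf F(\mathcal Y_n)]$ has the same limit as $\E[\mathbf F(\mathcal Y_n)|\cS]$.

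Define $\Upsilon_n'$ in the same way from $X'$. Let $\mathcal A$ be the event that $X$ does not visit $X'_{\Theta'_l}$ and $X'$ does not visit $X_{\Theta_l}$. Split $\mathcal A\cap\cS$ according to the two paths up to $\Theta_l$ and $\Theta'_l$. On $\mathcal A$, their endpoints $x$ and $x'$ are the roots of disjoint subtrees that the two paths have not explored. The only condition on the rest of the walks is that they avoid $x_*$ and $x'_*$ respectively. So, given the two paths, the shifted walks are independent with law $\hP$, and $\E[\Upsilon_n\Upsilon_n'\one_{\mathcal A}|\cS]=0$. By Lemma \ref{lem:separate},
\[
\E\big[({\rm E}^\eta[\Upsilon_n])^2\big|\cS\big]=\E[\Upsilon_n\Upsilon_n'|\cS]\le\P(\mathcal A^c|\cS)\le2\theta^{l_n-1}.
\]
This is summable in $n$, so ${\rm E}^\eta[\Upsilon_n]\to0$ a.s. By \eqref{eq:shift} and dominated convergence, ${\rm E}^\eta[\mathbf F(\mathcal Y_n)]$ converges a.s.\ to the annealed limit. Since $\mathbb R$ and $C[0,1]$ are separable, countably many such functions $\mathbf F$ determine weak convergence, and the theorem follows.
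\end{proof}

\end{document}
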